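\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{problem}{Main Problem}
\numberwithin{equation}{section}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bff}{\mathbf f}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\br}{\bar\rho}
\newcommand{\eps}{\varepsilon}
\newcommand{\cn}{\mathsf c_n}
\newcommand{\sn}{\mathsf s_n}

\begin{document}
\title[Subsonic flows with self-gravitation]{A sharp criterion for the stability of two dimensional subsonic flows with self-gravitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady subsonic flows of a self-gravitating gas in a flat duct, with the pressure given at the exit. Bae, Duan and Xie proved the structural stability of one dimensional flows under an upper bound on the length of the duct. We prove that every one dimensional subsonic flow is structurally stable for all lengths below the sonic length, with finitely many exceptions, and that stability fails at each exceptional length. The exceptional lengths are determined by a system of ordinary differential equations. Local uniqueness holds for every H\"older exponent, with no additional regularity of the data. Global uniqueness fails in general, and constant data can produce genuinely two dimensional flows.
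\end{abstract}
\maketitle

\section{Introduction and Main Results}

Steady planar flows of a self-gravitating ideal gas satisfy the Euler--Poisson system
\begin{equation}\label{EP}
\left\{\begin{aligned}
&\Div(\rho\bu)=0,&&\Div(\rho\bu\otimes\bu)+\nabla p=-\rho\nabla\Phi,\\
&\Div(\rho\bu B)=-\rho\bu\cdot\nabla\Phi,\quad&&\Delta\Phi=\rho .
\end{aligned}\right.
\end{equation}
Here $\rho$ is the density, $\bu=(u,v)$ the velocity, $p$ the pressure and $\Phi$ the gravitational potential. With a fixed $\gamma>1$, the Bernoulli function, entropy, pseudo-Bernoulli function and sound speed are
\[
B=\frac{|\bu|^2}2+\frac{\gamma p}{(\gamma-1)\rho},\qquad S=\ln\frac p{\rho^\gamma},\qquad K=B+\Phi,\qquad c=\sqrt{\gamma p/\rho}.
\]
A flow is subsonic if $|\bu|<c$. For $C^1$ flows with $\rho,p,u>0$, the horizontal momentum equation and the energy equation in \eqref{EP} may be replaced by $\bu\cdot\nabla S=\bu\cdot\nabla K=0$.

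For the repulsive Euler--Poisson system, the structural stability of subsonic nozzle flows was proved in \cite{BDX14,BDX16,BW,XZ} by coercive energy estimates. Self-gravitation contributes a term of the opposite sign to the energy. Bae, Duan and Xie \cite{BDX} absorbed this term by the Poincar\'e inequality, and so proved stability in sufficiently short ducts. References to versions in annular domains can be found in \cite{XZ}. The recent paper \cite{BDX26} studies global uniqueness of irrotational flows under linear boundary conditions, and asks whether several subsonic solutions can exist when the pressure is prescribed.

In this paper we replace the length restriction of \cite{BDX} by a necessary and sufficient condition, remove the additional hypotheses for uniqueness, and construct multiple solutions. We begin with the one dimensional flows.

\subsection{One dimensional solutions}
Fix $m>0$ and $S_0\in\R$. The function $P(\rho)=e^{S_0}\rho^\gamma+m^2/\rho$ is strictly convex, and its minimum point $\rho_c$ is the sonic density. Given $\rho_0>\rho_c$ and $G_0\in\R$, consider
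\begin{equation}\label{ode}
\br'=-q\bar G,\qquad \bar G'=\br,\qquad (\br,\bar G)(0)=(\rho_0,G_0),\qquad\text{where } q=\frac{\br}{P'(\br)} .
\end{equation}
The quantity $P(\br)+\bar G^2/2$ is constant. In the variable $s=\int_0^xq$, the system reads
\begin{equation}\label{odes}
\br_s=-\bar G,\qquad \bar G_s=P'(\br),\qquad x_s=P'(\br)/\br .
\end{equation}
The orbit $(\br,\bar G)$ of \eqref{odes} is periodic and analytic. It first reaches $\br=\rho_c$ at a finite time $\bar s$, where $\bar G$ takes the value $G_M=\max|\bar G|$. Hence \eqref{ode} has a subsonic solution on the maximal interval $[0,\bar L)$, where $\bar L=x(\bar s)$ (compare \cite[Proposition 1.1]{BDX}). On this interval $\br$ is bounded above and below, and $\int_0^{\bar L}q=\bar s<\infty$.

Put $\bar u=m/\br$, $\bar v=0$, $\bar p=e^{S_0}\br^\gamma$ and $\bar\Phi=-\bar B$. Then $\bar\Phi'=\bar G$ and $P'(\br)=\bar c^2-\bar u^2$, and these functions solve \eqref{EP}. We call this solution the \emph{background flow}.

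\subsection{Main theorems}
For $0<L<\bar L$ let $I=(-1,1)$ and $\Omega=\Omega_L=(0,L)\times I$. Denote the entrance $\{x=0\}$, the exit $\{x=L\}$ and the walls $\{y=\pm1\}$ by $\Gamma_0$, $\Gamma_L$ and $\Gamma_w$. Fix $\alpha\in(0,1)$ and $\tau\in\{0,1\}$.

\begin{problem}
Given functions $G_{en},S_{en},E_{en},p_{ex},\Phi_{ex}$ on $\bar I$ with $\Phi_{ex}'(\pm1)=0$, find a solution of \eqref{EP} with
$\rho,u,v,p\in C^\alpha(\bar\Omega)\cap C^1(\Omega)$, $\Phi\in C^{1,\alpha}(\bar\Omega)\cap C^2(\Omega)$ and $\rho,p,u>0$, such that
\begin{equation}\label{BC}
\begin{aligned}
&v=0,\quad \Phi_x=G_{en},\quad S=S_{en},\quad B+\tau\Phi=E_{en}&&\text{on }\Gamma_0,\\
&v=\Phi_y=0\quad\text{on }\Gamma_w,\qquad p=p_{ex},\quad\Phi=\Phi_{ex}&&\text{on }\Gamma_L.
\end{aligned}
\end{equation}
\end{problem}

We treat both values of $\tau$ because both occur in \cite{BDX}, which we quote in its arXiv version. Theorem 1 there is stated with $B$ given on $\Gamma_0$, that is, with $\tau=0$. Its proof, through Theorem 2 there, prescribes $K$ on $\Gamma_0$, that is, $\tau=1$. The two problems differ, since $\Phi$ is unknown on $\Gamma_0$. The hypothesis in \cite{BDX} is
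\begin{equation}\label{old}
L^2\max_{[0,L]}q<2 .
\end{equation}
For uniqueness it is also assumed there that $\alpha>1/2$, and that the entrance values of $S$ and $K$ are close to constants in $W^{2,\mu}$ for some $\mu>2$.

We write $|\cdot|_0$, $|\cdot|_1$, $|\cdot|_\alpha$, $|\cdot|_{1,\alpha}$ for the norms of $C^0$, $C^1$, $C^\alpha$, $C^{1,\alpha}$ on $\bar\Omega$ or $\bar I$. With $\delta=1-|y|$, set
\[
\|f\|_*=|f|_\alpha+\sup\delta^{1-\alpha}|Df|+\sup_{\mathrm x\ne\mathrm x'}\min\{\delta(\mathrm x),\delta(\mathrm x')\}\frac{|Df(\mathrm x)-Df(\mathrm x')|}{|\mathrm x-\mathrm x'|^\alpha}
\]
and $\|f\|_{**}=|f|_0+\|Df\|_*$. These norms are equivalent to the norms $\|\cdot\|_{1,\alpha}^{(-\alpha,\Gamma_w)}$ and $\|\cdot\|_{2,\alpha}^{(-1-\alpha,\Gamma_w)}$ of \cite{BDX}. Let $\bar E=(1-\tau)\bar B(0)$. We measure data and solutions by
\begin{align*}
\sigma&=\|(G_{en}-G_0,\,S_{en}-S_0,\,E_{en}-\bar E,\,p_{ex}-\bar p(L))\|_*+\|\Phi_{ex}-\bar\Phi(L)\|_{**},\\
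d&=|(\rho,u,v,p)-(\br,\bar u,0,\bar p)|_0+|\Phi-\bar\Phi|_1 .
\end{align*}
For integers $n\ge0$ put $k_n=n\pi/2$, $\cn(y)=\cos k_n(y+1)$ and $\sn(y)=\sin k_n(y+1)$.

\begin{definition}\label{defres}
For $k\ge0$ consider the linear system
\begin{equation}\label{mode}
\left\{\begin{aligned}
&(m\bar uz')'=k^2(\bar c^2r+\br g),\qquad g''=k^2g+r,\qquad z'(0)=g'(0)=0,\\
&\text{where }\ r=q\big(\bar u^2z-g+(1-\tau)g(0)\big).
\end{aligned}\right.
\end{equation}
A length $L\in(0,\bar L)$ is \emph{resonant} if, for some $k=k_n$, this system has a nontrivial solution $(z,g)$ with $r(L)=g(L)=0$. The set of resonant lengths is denoted by $\cR_\tau$.
\end{definition}

\begin{theorem}\label{T1}
For every $\gamma>1$, every background flow and $\tau\in\{0,1\}$, the set $\cR_\tau$ is finite. Let $\alpha\in(0,1)$ and $L\in(0,\bar L)$. The constants below are positive and depend only on the background flow, $L$ and $\alpha$.

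{\rm(a) [Existence]} If $L\notin\cR_\tau$, there are $\sigma_1$ and $C$ such that, for $\sigma\le\sigma_1$, the Main Problem has a subsonic solution with
\begin{equation}\label{est}
\|(\rho,u,v,p)-(\br,\bar u,0,\bar p)\|_*+\|\Phi-\bar\Phi\|_{**}\le C\sigma .
\end{equation}

{\rm(b) [Uniqueness]} If $L\notin\cR_\tau$, there is $\eps_1$ such that, for $\sigma\le\sigma_1$, this is the only solution with $d\le\eps_1$.

{\rm(c) [Sharpness]} If $L\in\cR_\tau$, then the conclusion of {\rm(a)} is false. More precisely, there are $n\ge0$, a unit vector $(a_*,b_*)$ and a constant $c_0$ with the following property. For small $t>0$, every solution with the background data on $\Gamma_0$ and with
\[
p_{ex}=\bar p(L)+ta_*\cn,\qquad\Phi_{ex}=\bar\Phi(L)+tb_*\cn
\]
satisfies $d\ge c_0\sqrt t$.
\end{theorem}

The next theorem locates the resonant lengths. Define
\begin{equation}\label{Lam}
\Lambda(x)=\br(x)\bar G(x)\int_0^x\frac{q}{\br^2},\qquad \beta=\br\Big(1-\frac{\bar u^2}{\bar c^2}\Big),\qquad\nu=\frac{\bar u}{\bar c^2-\bar u^2}.
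\end{equation}
For $h,g\in H^1(0,L)$ with $h(0)=g(L)=0$, set
\[
Q(h,g)=\int_0^L\beta(h'-\nu g)^2+g'^2-qg^2,\qquad N(h,g)=\int_0^L\br h^2+g^2 .
\]
If $\min Q/N\le0$, we write $\min Q/N=-\kappa(L)^2$ with $\kappa(L)\ge0$. The number $\kappa(L)$ is the analogue for this problem of the Jeans wave number \cite{J}.

\begin{theorem}\label{T2}
{\rm(a)} There is $L_*\in(0,\bar L]$ such that $\Lambda<1$ on $[0,L_*)$ and $\Lambda>1$ on $(L_*,\bar L)$. The number $\kappa(L)$ is defined exactly for $L_*\le L<\bar L$, it vanishes only at $L=L_*$, and
\[
\cR_1=\{L\in[L_*,\bar L):\ \kappa(L)\in\{k_0,k_1,k_2,\dots\}\}.
\]
Condition \eqref{old} implies $L<L_*$.

{\rm(b)} If $\gamma\ge2$ and $G_0\ge0$, then $\cR_1=\emptyset$. On the other hand, for every $\gamma>1$, if $G_0\le-\sqrt{2(P(2\rho_0)-P(\rho_0))}$, then $L_*<\bar L$, and so $L_*=\min\cR_1$.

{\rm(c)} Let $1<\gamma<3$, and fix $m,S_0,\rho_0$ and $\eps>0$. If $-G_0$ is large enough, there is $L\in\cR_0$ with $L^2\max_{[0,L]}q<\eps$.
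\end{theorem}

\begin{remark}
For $\tau=1$, Theorems \ref{T1} and \ref{T2} contain the result proved in \cite{BDX}. For $\gamma\ge2$ and $G_0\ge0$ they give stability for every $L<\bar L$, whereas \eqref{old} always fails near $\bar L$. For $\tau=0$, Theorems \ref{T2}{\rm(c)} and \ref{T1}{\rm(c)} show that \eqref{old} is not sufficient. Thus \cite[Theorem 1]{BDX} has to be read with $K$, and not $B$, prescribed at the entrance.
\end{remark}

Finally, the restriction $d\le\eps_1$ in Theorem \ref{T1}(b) cannot be dropped in general.

\begin{theorem}\label{T3}
Let $\tau=1$.

{\rm(a)} Suppose that $1<\gamma<2$ and $L<L_*$, or that $\gamma>2$ and $L>L_*$. Then the Main Problem with $\sigma=0$ has a one dimensional subsonic solution different from the background flow.

{\rm(b)} Suppose that $\kappa(L)=k_n$ with $n\ge1$. Then there are lengths $L_i\to L$, and constant data tending to those of the background flow, for which the Main Problem in $\Omega_{L_i}$ has both a one dimensional solution and a solution that depends on $y$. Both are subsonic and converge to the background flow.
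\end{theorem}

\begin{remark}
The system \eqref{EP} is invariant under
\begin{equation}\label{scale}
(\rho,\bu,p,\Phi)\mapsto(\lambda^{-2}\rho,\bu,\lambda^{-2}p,\Phi)(\cdot/\lambda),
\end{equation}
which changes $(L,\kappa)$ to $(\lambda L,\kappa/\lambda)$. By Theorem \ref{T2}{\rm(b)}, the hypothesis of Theorem \ref{T3}{\rm(b)} therefore occurs for all $\gamma>1$ and $n\ge1$. The flows in Theorem \ref{T3} are isentropic and irrotational, so the theorem answers the question in \cite[Remark 1]{BDX26} for self-gravitating flows.

If $S_0=0$, the substitution $x\mapsto L-x$, $\Phi\mapsto-\Phi$ turns the two flows in {\rm(a)} into solutions of \cite[Problem 1]{BDX26} with the same data. Hence the uniqueness assertion for $\gamma\ge3$ in \cite[Theorem 2(b)]{BDX26} requires a restriction on the background flow. We do not know whether uniqueness in the Main Problem is global when $\gamma\ge2$ and $G_0\ge0$.
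\end{remark}

The proof of Theorem \ref{T1} uses Lagrangian coordinates, a standard tool for steady planar flows (see, e.g., \cite{CCF}). We label each streamline by its height at the entrance. Then $S$ and $K$ are never composed with an unknown function, and the problem is solved by a contraction at the $C^\alpha$ level of the velocity. The coercive estimate of \cite{BDX} is replaced by the Fredholm alternative and separation of variables. This device, with analyticity used to exclude a countable set of parameters, is known for the Euler equations under the name S-condition \cite{LXY,YZ}. In our problem the exceptional set is finite and the condition is also necessary.

Section \ref{S2} contains the Lagrangian formulation. Section \ref{S3} treats the linear problem and proves Theorem \ref{T2}. Theorem \ref{T1} is proved in Section \ref{S4} and Theorem \ref{T3} in Section \ref{S5}. Unless stated otherwise, $C$ depends only on the background flow, $L$ and $\alpha$.

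\section{Lagrangian formulation for the problem}\label{S2}

\subsection{Lagrangian coordinates}
Consider a solution of the Main Problem. Its stream function, defined by $(\psi_x,\psi_y)=(-\rho v,\rho u)$, belongs to $C^{1,\alpha}(\bar\Omega)$ and is constant on each wall. Define $Y(x,\eta)$ by $\psi(x,Y(x,\eta))=\psi(0,\eta)$. The map $(x,\eta)\mapsto(x,Y)$ is a $C^{1,\alpha}$ diffeomorphism of $\bar\Omega$ which is the identity on $\Gamma_0$. We regard all unknowns as functions of $(x,\eta)$, and write $f^0(\eta)=f(0,\eta)$. With $j=(\rho u)^0$ and $\Psi=\Phi-\bar\Phi$, we have
\begin{equation}\label{flow}
u=\frac{j}{\rho Y_\eta},\qquad v=uY_x,\qquad p=e^{S_{en}(\eta)}\rho^\gamma,
\end{equation}
and $K=E_{en}-\bar E+(1-\tau)\Psi^0$. There are a unique number $\mu$ and a unique function $X$ such that
\begin{equation}\label{jY}
j=m(1+\mu-X^0_\eta),\qquad Y=\eta+X-X^0,\qquad X=0\ \text{ on }\Gamma_w .
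\end{equation}
Our unknown is $U=(X,\mu,\Psi)$. It belongs to the Banach space
\[
\cX=\{(X,\mu,\Psi)\in C^{1,\alpha}(\bar\Omega)\times\R\times C^{1,\alpha}(\bar\Omega):\ X=\Psi_\eta=0\text{ on }\Gamma_w\}.
\]

Bernoulli's law takes the form
\begin{equation}\label{bern}
\frac{j^2(1+X_x^2)}{2\rho^2Y_\eta^2}+\frac{\gamma e^{S_{en}}}{\gamma-1}\rho^{\gamma-1}=\bar B+E_{en}-\bar E-\Psi+(1-\tau)\Psi^0 .
\end{equation}
At the background flow, the $\rho$-derivative of the left side is $1/q>0$. So \eqref{bern} determines $\rho$ near $\br$ as a smooth function of $x$ and of the small vector
\[
\xi=(\xi',\xi''),\qquad \xi'=(\nabla X,X^0_\eta,\mu,\Psi,\Psi^0,\nabla\Psi),\qquad\xi''=(S_{en}-S_0,E_{en}-\bar E).
\]
Since $j/Y_\eta=m(1+\mu-X_\eta)+O(|\xi'|^2)$, the part of $\rho-\br$ which is linear in $\xi'$ is
\begin{equation}\label{r}
r=q\big(\bar u^2(X_\eta-\mu)-\Psi+(1-\tau)\Psi^0\big).
\end{equation}

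Changing variables in the weak forms of the vertical momentum equation and of $\Delta\Psi=\rho-\br$, we obtain
\begin{equation}\label{lag}
\left\{\begin{aligned}
&(jv)_x+(p-\bar p)_\eta+\rho\Psi_\eta=0,\\
&\Div(A\nabla\Psi)=(\rho-\br)Y_\eta,
\end{aligned}\right.\qquad
A=\begin{pmatrix}Y_\eta&-Y_x\\-Y_x&(1+Y_x^2)/Y_\eta\end{pmatrix},
\end{equation}
with $jv=0$ and $(A\nabla\Psi)_1=G_{en}-G_0$ on $\Gamma_0$. Here and below, such a pair of equations is understood weakly, together with its conditions on $\Gamma_0$. The test functions lie in $C^1(\bar\Omega)$. They vanish on $\Gamma_L\cup\Gamma_w$ for the first equation, and on $\Gamma_L$ for the second.

\subsection{Problem for the perturbations}
With $r$ given by \eqref{r}, the equations \eqref{lag} and the boundary conditions can be written as
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\partial_x(m\bar uX_x+F_1)+\partial_\eta(\bar c^2r+\br\Psi+F_2)=F_0&&\text{in }\Omega,\\
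&\partial_x(\Psi_x+H_1)+\partial_\eta(\Psi_\eta+H_2)=r+H_0&&\text{in }\Omega,\\
&m\bar uX_x+F_1=\Psi_x+H_1=0&&\text{on }\Gamma_0,\\
&\bar c^2r=a,\quad\Psi=b&&\text{on }\Gamma_L,
\end{aligned}\right.
\end{equation}
where $\bff=(F_0,F_1,F_2,H_0,H_1,H_2,a,b)$ equals the following function $\bff(U)$:
\begin{equation}\label{f}
\begin{gathered}
F_0=-(\rho-\br)\Psi_\eta,\qquad F_1=(ju-m\bar u)X_x,\qquad F_2=p-\bar p-\bar c^2r,\\
H_0=(\rho-\br)Y_\eta-r,\qquad (H_1,H_2)=(A-\mathrm{Id})\nabla\Psi-(G_{en}-G_0,0),\\
a=p_{ex}(Y(L,\cdot))-\bar p(L)-F_2(L,\cdot),\qquad b=\Phi_{ex}(Y(L,\cdot))-\bar\Phi(L).
\end{gathered}
\end{equation}
For any $U\in\cX$ with $|U|_1$ small, \eqref{flow}--\eqref{bern} and \eqref{f} define $\bff(U)$, and
\begin{equation}\label{comp}
F_1=H_2=0\ \text{ on }\Gamma_w,\qquad b'(\pm1)=0 .
\end{equation}
We use two norms for data satisfying \eqref{comp}. The norm $|\bff|$ is the sum of $|b|_{1,\alpha}$ and the $C^\alpha$ norms of the other components. The norm $\|\bff\|$ is the sum of $\|b\|_{**}$ and the $\|\cdot\|_*$ norms of the other components.

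Suppose that $1/2\le Y_\eta\le2$ and $|Y|_{1,\alpha}\le C$. Then $\delta(Y)$ is comparable to $\delta(\eta)$, so by the chain rule composition with $(x,Y)$ or with its inverse is bounded in $\|\cdot\|_*$. The same is true of composition with $Y(L,\cdot)$ on $\bar I$. Also $\|f_1f_2\|_*\le C\|f_1\|_*\|f_2\|_*$, and smooth functions of bounded families in $\|\cdot\|_*$ are bounded in $\|\cdot\|_*$.

\begin{lemma}\label{equiv}
There is $\eps_0>0$ such that the following hold for $\sigma\le\eps_0$.

{\rm(a)} A solution of the Main Problem with $d\le\eps_0$ is determined by the associated $U\in\cX$. This $U$ satisfies $|U|_1\le Cd$ and solves \eqref{lin} with $\bff=\bff(U)$.

{\rm(b)} If $U\in\cX$ solves \eqref{lin} with $\bff=\bff(U)$ and $\|U\|_{**}\le\eps_0$, then it defines a subsonic solution of the Main Problem. For this solution the left side of \eqref{est} is at most $C(\sigma+\|U\|_{**})$.
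\end{lemma}

\begin{proof}
Part (a) follows from the derivation above, because $j-m$, $Y_\eta-1$, $Y_x$, $\Psi$ and $\nabla\Psi$ are $O(d)$.

For (b), define the flow by \eqref{flow}--\eqref{bern} and return to the variables $(x,y)$. The preceding remarks on $\|\cdot\|_*$ give the estimate and the required regularity. The function $\psi$ defined by $\psi(x,Y(x,\eta))=\int_{-1}^\eta j$ is a stream function, so mass is conserved. The functions $S$ and $K$ depend only on $\eta$, so they are transported. The remaining equations and boundary conditions follow by reversing the change of variables in \eqref{lag}.
\end{proof}

\begin{lemma}\label{nonlin}
After decreasing $\eps_0$, the following hold for $\sigma\le\eps_0$ and $U,U_1,U_2\in\cX$:
\begin{align}
|\bff(U)|&\le C\sigma+C(\sigma+|U|_1)|U|_{1,\alpha}&&\text{if }|U|_1\le\eps_0,\label{n1}\\
\|\bff(U)\|&\le C(\sigma+\|U\|_{**}^2)&&\text{if }\|U\|_{**}\le\eps_0,\label{n2}\\
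|\bff(U_1)-\bff(U_2)|&\le C(\sigma+\varrho)|U_1-U_2|_{1,\alpha}&&\text{if }|U_i|_{1,\alpha}\le\varrho\le\eps_0.\label{n3}
\end{align}
\end{lemma}

\begin{proof}
Apart from the term $G_{en}-G_0$, each $F_i$ and $H_i$ has the form
\begin{equation}\label{quad}
e(x)\cdot\xi''+\sum_{i,l}e_{il}(x,\xi)\xi_i\xi_l
\end{equation}
with smooth coefficients. The $C^\alpha$ norm of the sum is at most $C|\xi|_0|\xi|_\alpha$. Together with the product rule, this gives all three estimates for $F_i$ and $H_i$. For $a$ and $b$, note that $b'=\Phi_{ex}'(Y)Y_\eta$. Then \eqref{n1} and \eqref{n2} follow from the chain rule.

To obtain \eqref{n3} for $a$ and $b$, we apply to $f=p_{ex}-\bar p(L)$ and $f=\Phi_{ex}'$ the inequality
\begin{equation}\label{lip}
|f\circ Y_1-f\circ Y_2|_\alpha\le C\|f\|_*|Y_1-Y_2|_1 ,
\end{equation}
where $Y_1,Y_2$ are $C^1$ maps of $\bar I$ which fix $\pm1$ and satisfy $1/2\le Y_i'\le2$.

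To prove \eqref{lip}, put $Z=Y_1-Y_2$ and normalize $\|f\|_*=1$. Then $f\circ Y_1-f\circ Y_2=\phi Z$, where $\phi=\int_0^1f'(Y_2+tZ)\,dt$. We have $|\phi|\le C\delta^{\alpha-1}$ and $|Z|\le\delta|Z|_1$, which gives the bound in $C^0$. Let $\eta_1,\eta_2\in I$ with $\delta_1=\delta(\eta_1)\le\delta_2=\delta(\eta_2)$. Then
\begin{align*}
|(\phi Z)(\eta_1)-(\phi Z)(\eta_2)|&\le|Z(\eta_1)||\phi(\eta_1)-\phi(\eta_2)|+|\phi(\eta_2)||Z(\eta_1)-Z(\eta_2)|\\
&\le C|Z|_1\Big(\delta_1\cdot\delta_1^{-1}|\eta_1-\eta_2|^\alpha+\delta_2^{\alpha-1}\min\{|\eta_1-\eta_2|,2\delta_2\}\Big).
\end{align*}
The last expression is at most $C|Z|_1|\eta_1-\eta_2|^\alpha$.
\end{proof}

\section{Linear boundary value problem}\label{S3}

\subsection{Solvability}
In this subsection $\bff$ is given and independent of $U$.

\begin{proposition}\label{linprop}
Let $L\notin\cR_\tau$. For every $\bff$ satisfying \eqref{comp} and $|\bff|<\infty$, the problem \eqref{lin} has a unique solution $U=\mathcal T\bff\in\cX$. Moreover,
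\[
|\mathcal T\bff|_{1,\alpha}\le C|\bff|,\qquad\|\mathcal T\bff\|_{**}\le C\|\bff\| .
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Scalar problems.} Let $\omega_1,\omega_2$ be smooth positive functions of $x\in[0,L]$. On the cylinder $(0,L)\times(\R/4\mathbb Z)$ consider
\[
\partial_x(\omega_1w_x+f_1)+\partial_\eta(\omega_2w_\eta+f_2)=f_0,\qquad(\omega_1w_x+f_1)|_{x=0}=0,\qquad w|_{x=L}=w_L .
\]
The Lax--Milgram theorem and the Schauder theory for the Dirichlet and conormal problems (\cite[\S8.11]{GT}, \cite[Chapter 5]{Li}) give a unique weak solution, with
\begin{equation}\label{sch}
|w|_{1,\alpha}\le C(|f_0|_0+|f_1|_\alpha+|f_2|_\alpha+|w_L|_{1,\alpha}).
\end{equation}
Reflection across the walls gives the same result in $\Omega$ in two cases. If $f_1=0$ on $\Gamma_w$ and $w_L(\pm1)=0$, odd reflection solves the problem with $w=0$ on $\Gamma_w$. If $f_2=0$ on $\Gamma_w$ and $w_L'(\pm1)=0$, even reflection solves it with $w_\eta=0$ on $\Gamma_w$. In both cases
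\begin{equation}\label{wsch}
\|w\|_{**}\le C(|w|_{1,\alpha}+|f_0|_\alpha+\|f_1\|_*+\|f_2\|_*+\|w_L\|_{**}).
\end{equation}
Indeed, take $\mathrm x_0\in\bar\Omega$ off the walls. Let $\varrho=\frac14\min\{\delta(\mathrm x_0),L\}$, and let $T$ be the first order Taylor polynomial of $w$ at $\mathrm x_0$. The function $\varrho^{-1-\alpha}(w-T)(\mathrm x_0+\varrho\,\cdot)$ is bounded by $C|w|_{1,\alpha}$ on the part of the unit ball where it is defined. The right side of its equation is bounded in $C^\alpha$ by the right side of \eqref{wsch}. So are its Neumann data in $C^{1,\alpha}$, or its Dirichlet data in $C^{2,\alpha}$, if the ball meets the boundary. The local $C^{2,\alpha}$ estimates \cite[Chapter 6]{GT} now give \eqref{wsch} after scaling back.

\emph{Step 2. Fredholm property.} Given $\tilde\Psi\in C^\alpha(\bar\Omega)$, replace $\Psi$ by $\tilde\Psi$ in \eqref{r} and in the first equation of \eqref{lin}. The resulting problem can be solved in three stages.
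\begin{itemize}
\item The condition $\bar c^2r=a$ prescribes $X_\eta(L,\cdot)-\mu\in C^\alpha(\bar I)$. Since $X(L,\pm1)=0$, this determines $\mu$ and $X(L,\cdot)$.
\item The first equation is a scalar problem for $X$, with $\omega_1=m\bar u$ and $\omega_2=q\bar c^2\bar u^2$.
\item The second equation is then a scalar problem for $\Psi$.
\end{itemize}
By \eqref{comp} and \eqref{sch}, we obtain $U\in\cX$ with $|U|_{1,\alpha}\le C(|\bff|+|\tilde\Psi|_\alpha)$. Thus $\Psi=\mathcal K\tilde\Psi+\mathcal K_0\bff$, where $\mathcal K$ and $\mathcal K_0$ are bounded linear maps into $C^{1,\alpha}$. In particular $\mathcal K$ is compact on $C^\alpha$. The problem \eqref{lin} is equivalent to $(\mathrm{Id}-\mathcal K)\Psi=\mathcal K_0\bff$.

By the Fredholm alternative, existence and the first estimate follow once we show that $\bff=0$ implies $U=0$. The second estimate then follows by applying \eqref{wsch} to $X$ and to $\Psi$, because $\|\Psi\|_*+\|\Psi^0\|_*\le C|\Psi|_{1,\alpha}$.

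\emph{Step 3. Separation of variables.} Let $U\in\cX$ solve \eqref{lin}, and let $k=k_n$. Write $\langle f_1,f_2\rangle=\int_If_1f_2\,d\eta$, and put
\[
z=\langle X_\eta-\mu,\cn\rangle,\qquad g=\langle\Psi,\cn\rangle,\qquad r_n=\langle r,\cn\rangle=q\big(\bar u^2z-g+(1-\tau)g(0)\big).
\]
Then $z=k\langle X,\sn\rangle$ for $n\ge1$, and $z=-2\mu$ for $n=0$. Test the two equations with functions of $x$ multiplied by $k\sn$ and by $\cn$, respectively. We find that
\[
W=m\bar uz'+k\langle F_1,\sn\rangle,\qquad V=g'+\langle H_1,\cn\rangle
\]
satisfy
\begin{equation}\label{proj}
\begin{aligned}
W'&=k^2\big(\bar c^2r_n+\br g+\langle F_2,\cn\rangle\big)+k\langle F_0,\sn\rangle,&&W(0)=0,\\
V'&=k^2g+r_n+\langle H_0,\cn\rangle-k\langle H_2,\sn\rangle,&&V(0)=0 .
\end{aligned}
\end{equation}
If $\bff=0$, then $(z,g)$ solves \eqref{mode} with $r_n(L)=g(L)=0$, and so it vanishes. This holds for all $n$, so $\Psi=0$ and $X_\eta=\mu$. Since $X=0$ on both walls, $U=0$.
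\end{proof}

\subsection{The resonant lengths}

\begin{lemma}\label{finite}
The set $\cR_\tau$ is finite.
\end{lemma}

\begin{proof}
We first bound $k$ independently of $L$. Let $k>0$, and let $(z,g)$ be a nontrivial solution of \eqref{mode} with $r(L)=g(L)=0$. Put
\[
w=z+\frac{(1-\tau)g(0)}{\bar u(L)^2},\qquad\vartheta=(1-\tau)g(0)\Big(1-\frac{\bar u^2}{\bar u(L)^2}\Big).
\]
Then $w(L)=0$ and $r=q(\bar u^2w-g+\vartheta)$. Since $\br=q(\bar c^2-\bar u^2)$, we also have
\[
\bar c^2r+\br g=q(\bar c^2\bar u^2w-\bar u^2g+\bar c^2\vartheta).
\]
Multiply the two equations by $w/k^2$ and by $g$, integrate, and add. The terms containing $wg$ cancel, and we get
\[
\int_0^L\frac{m\bar u}{k^2}w'^2+q\bar c^2\bar u^2w^2+g'^2+k^2g^2=\int_0^Lq(g^2-\vartheta g-\bar c^2\vartheta w).
\]
In particular $g\not\equiv0$. On $[0,\bar L)$ the functions $\bar u$ and $\bar c$ are bounded above and below, and $q$ is integrable. Young's inequality therefore gives $\int_0^L(g'^2+k^2g^2)\le C_1|g|_0^2$, with $C_1$ independent of $L$ and $k$. Since $g(L)=0$, the left side is at least $k|g|_0^2$. Hence $k\le C_1$.

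Now fix $k$, and write \eqref{mode} as a first order system for $(z,m\bar uz',g,g')$ in the variable $s$ of \eqref{odes}. Since $dx/ds=1/q=P'(\br)/\br$, the coefficients are analytic near the closed interval $[0,\bar s]$. So is the determinant $D_k(s)$ of the linear map $(z(0),g(0))\mapsto(r/q,g)(s)$. As $D_k(0)=\bar u(0)^2\ne0$, it has finitely many zeros in $[0,\bar s]$. Each resonant length corresponds to a zero of $D_{k_n}$ for some $k_n\le C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Let $\theta=(1-\Lambda)/\br$. By \eqref{ode} and \eqref{Lam},
\begin{equation}\label{theta}
\theta'=-\br\int_0^x\frac q{\br^2},\qquad\theta''+q\theta=0,\qquad\theta(0)>0,\qquad\theta'(0)=0 .
\end{equation}
Thus $\theta$ is strictly decreasing. Let $L_*$ be its zero, or $\bar L$ if there is none.

The form $Q$ has discrete spectrum relative to $N$. The number $-k^2$ is an eigenvalue if and only if there is a nontrivial solution of
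\begin{equation}\label{eig}
\begin{gathered}
\big(\beta(h'-\nu g)\big)'=k^2\br h,\qquad g''+qg+\nu\beta(h'-\nu g)=k^2g,\\
h(0)=g'(0)=0,\qquad h'(L)=g(L)=0 .
\end{gathered}
\end{equation}
This problem is equivalent to \eqref{mode} with $\tau=1$ and $r(L)=g(L)=0$. Indeed, $q\bar u^2=m\nu$ and $\nu\beta=m/\bar c^2$. Hence, for $r=q(\bar u^2z-g)$, the relation $mz=-\beta(h'-\nu g)$ is equivalent to
\[
mh'=-(\bar c^2r+\br g),
\]
and it implies $r=-qg-\nu\beta(h'-\nu g)$. Together with $h(0)=0$, it defines a bijection between the pairs $(h,g)$ and $(z,g)$. The first equation of \eqref{eig} becomes $\bar uz'=-k^2h$, which is the integrated first equation of \eqref{mode}. The second equation becomes $g''=k^2g+r$, and the conditions at $x=L$ correspond.

Let $Q^0(g)=\int_0^L(g'^2-qg^2)$ for $g(L)=0$. Then $Q(h,g)\ge Q^0(g)$, with equality exactly when $h=\int_0^x\nu g$. By \eqref{theta} and Sturm's oscillation theorem, there are three cases.
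\begin{itemize}
\item If $L<L_*$, then $Q^0$ is positive definite.
\item If $L=L_*$, its first eigenvalue is zero.
\item If $L>L_*$, its first eigenvalue is negative and its second is positive.
\end{itemize}
So the lowest eigenvalue of $Q$ is positive, zero or negative, respectively. In each case $Q$ is positive definite on the hyperplane of pairs for which $g$ is orthogonal to the first eigenfunction of $Q^0$. By the min--max principle,
\begin{equation}\label{simple}
\text{for $L\ge L_*$, the only nonpositive eigenvalue of $Q$ is $-\kappa(L)^2$, and it is simple.}
\end{equation}
This proves the description of $\cR_1$. Finally, $\int g'^2\ge\frac{\pi^2}{4L^2}\int g^2$ and $\pi^2/4>2$. So \eqref{old} makes $Q^0$ positive definite.

(b) If $\gamma\ge2$, then $q$ is a decreasing function of $\br$, because $1/q=\gamma e^{S_0}\br^{\gamma-2}-m^2\br^{-3}$. Hence
\[
\br''+q\br=\frac{dq}{d\br}\,q\bar G^2\le0 .
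\]
The Wronskian $\br\theta'-\br'\theta$ equals $q(0)G_0\theta(0)\ge0$ at $x=0$. Its derivative $-\theta(\br''+q\br)$ is nonnegative as long as $\theta>0$. Thus $\theta/\br$ is nondecreasing there, and $\theta$ never vanishes.

Under the second hypothesis, $\br$ increases from $\rho_0$ to a maximum $\rho_M\ge2\rho_0$ and then decreases to $\rho_c$. Since $q|\bar G|=|\br'|$ and $|\bar G|<G_M$ on $[0,\bar L)$,
\[
\lim_{x\to\bar L}\Lambda(x)=\rho_cG_M\int_0^{\bar L}\frac q{\br^2}>\rho_c\int_0^{\bar L}\frac{|\br'|}{\br^2}=1+\frac{\rho_c}{\rho_0}-\frac{2\rho_c}{\rho_M}\ge1 .
\]

(c) Let $w$ solve
\[
w''=q(\bar u^2-w),\qquad w(0)=w'(0)=0 .
\]
If $w(L)=\bar u(L)^2$, then $z=-1$, $g=w(L)-w$ solves \eqref{mode} for $k=\tau=0$, with $r(L)=g(L)=0$. So it suffices to find such a point $L$ with $L^2\max_{[0,L]}q$ small.

In this part of the proof, $c_0$, $C$ and the constants implied by $\simeq$ depend only on $\gamma,m,S_0,\rho_0$. Define $R$ by $R^{\gamma+1}=MG_0^2$, where $M$ will be fixed below, and let $G_0\to-\infty$. Then $P(R)=o(G_0^2)$. So $\br$ increases from $\rho_0$ to $R$ on an interval $[0,x_2]$, and on this interval $|\bar G|\simeq|G_0|$ and $q\simeq\br^{2-\gamma}$. Define $x_1$ by $\br(x_1)=2\rho_0$. From $dx=d\br/(q|\bar G|)$ we get
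\[
x_1\simeq|G_0|^{-1},\qquad x_2\simeq x_2-x_1\simeq R^{\gamma-1}|G_0|^{-1}.
\]
Since $\gamma<3$, it follows that $x_2^2\max_{[0,x_2]}q\le CM(R^{\gamma-3}+R^{-1})\to0$.

Suppose that $w<\bar u^2$ on $[0,x_2]$. Then $w$ is convex and nonnegative there. On $[0,x_1]$ we have $w''\le C$, hence $w\le Cx_1^2\to0$, hence $w''\ge c_0$. Therefore $w'(x_1)\ge c_0/|G_0|$, and convexity gives
\[
w(x_2)\ge c_0R^{\gamma-1}G_0^{-2}=c_0MR^{-2}.
\]
For $M>m^2/c_0$ this contradicts $w(x_2)<\bar u(x_2)^2=m^2R^{-2}$. So $w=\bar u^2$ at some $L\in(0,x_2]$.
\end{proof}

\section{Existence and uniqueness for nonlinear problems}\label{S4}

We now prove Theorem \ref{T1}. The finiteness of $\cR_\tau$ is Lemma \ref{finite}.

\begin{proof}[Proof of Theorem \ref{T1}(a)]
Let $\mathcal B=\{U\in\cX:\|U\|_{**}\le M\sigma\}$. This set is closed in $\cX$, by the Arzel\`a--Ascoli theorem away from the walls. If $M\sigma$ is small, Proposition \ref{linprop} and Lemma \ref{nonlin} give, for $U,U_1,U_2\in\mathcal B$,
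\[
\|\mathcal T\bff(U)\|_{**}\le C_2(\sigma+M^2\sigma^2),\qquad|\mathcal T\bff(U_1)-\mathcal T\bff(U_2)|_{1,\alpha}\le C_2(1+M)\sigma|U_1-U_2|_{1,\alpha}.
\]
Take $M=2C_2$, and then $\sigma_1$ small. For $\sigma\le\sigma_1$, the map $U\mapsto\mathcal T\bff(U)$ is a contraction of $\mathcal B$ in the norm of $\cX$. By Lemma \ref{equiv}(b), its fixed point gives a subsonic solution satisfying \eqref{est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
Take any solution with $d\le\eps_1$. By Lemma \ref{equiv}(a), the associated $U\in\cX$ satisfies $U=\mathcal T\bff(U)$ and $|U|_1\le C\eps_1$. By \eqref{n1},
\[
|U|_{1,\alpha}\le C\sigma+C(\sigma+\eps_1)|U|_{1,\alpha}.
\]
The left side is finite, so $|U|_{1,\alpha}\le2C\sigma$ if $\eps_1$ and $\sigma_1$ are small. For two such solutions, \eqref{n3} gives $|U_1-U_2|_{1,\alpha}\le C\sigma|U_1-U_2|_{1,\alpha}$, and hence $U_1=U_2$. Finally we decrease $\sigma_1$ so that the solution in (a) satisfies $d\le\eps_1$.
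\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(c)]
Let $k=k_n$ be as in Definition \ref{defres}. For solutions of \eqref{mode}, the linear map
\[
(z(0),g(0))\mapsto(\bar c^2r,g)(L)
\]
of $\R^2$ is singular. Let $(a_*,b_*)$ be a unit vector orthogonal to its range. Consider a solution with the stated data. We may assume that $d$ is small, since otherwise there is nothing to prove.

By Lemma \ref{equiv}(a), $U$ solves \eqref{lin} and $|U|_1\le Cd$. Here $\xi''=0$ and $G_{en}=G_0$. So \eqref{f} and \eqref{quad} give, uniformly,
\[
F_i,H_i=O(d^2),\qquad(a,b)=t(a_*,b_*)\cn+O(td+d^2).
\]
Let $z,g,r_n$ be the Fourier coefficients in \eqref{proj}. By Gronwall's inequality, $(z,g)$ differs by $O(d^2)$ from the solution of \eqref{mode} with the same values $z(0),g(0)$. Therefore
\[
a_*\langle a,\cn\rangle+b_*\langle b,\cn\rangle=a_*\bar c^2(L)r_n(L)+b_*g(L)=O(d^2).
\]
The left side equals $t\langle\cn,\cn\rangle+O(td+d^2)$. Thus $t\le C(td+d^2)$, and so $d\ge c_0\sqrt t$. Since $\sigma\le Ct$, this is incompatible with \eqref{est} for small $t$.
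\end{proof}

\section{Multiple subsonic solutions}\label{S5}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
Let $t_0=|\bar G(L)|$. For $t\ge t_0$ and $G_0\le G\le t$, define $\rho_t(G)>\rho_c$ and $\ell(t)$ by
\[
P(\rho_t(G))=P(\br(L))+\frac{t^2-G^2}2,\qquad\ell(t)=\int_{G_0}^t\frac{dG}{\rho_t(G)} .
\]
This is possible because the right side of the first equation is at least $\min\{P(\br(L)),P(\rho_0)\}$.

Putting $dx=dG/\rho_t(G)$, we obtain a one dimensional subsonic flow on $[0,\ell(t)]$ with mass flux $m$ and entropy $S_0$. Its field is $G_0$ at the entrance and $t$ at the exit, and its exit density is $\br(L)$. Normalize its potential to equal $\bar\Phi(L)$ at the exit. Then $K\equiv0$, and the flow has the same boundary data as the background flow. It remains to find $t>t_0$ with $\ell(t)=L$.

If $\bar G(L)<0$, then $L<L_*$ and $\ell(t_0)>L$. If $\bar G(L)\ge0$, then $\ell(t_0)=L$ and
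\[
\ell'(t_0)=\frac1{\br(L)}-\bar G(L)\int_0^L\frac{dx}{\br P'(\br)}=\theta(L).
\]
Hence, for $t$ slightly larger than $t_0$, we have $\ell(t)>L$ if $L<L_*$, and $\ell(t)<L$ if $L>L_*$.

For large $t$ we have $C^{-1}(t^2-G^2)^{1/\gamma}\le\rho_t(G)\le Ct^{2/\gamma}$. Since $(1-s^2)^{-1/\gamma}$ is integrable on $(-1,1)$, it follows that
\[
C^{-1}t^{1-2/\gamma}\le\ell(t)\le Ct^{1-2/\gamma}.
\]
So $\ell(t)\to0$ if $\gamma<2$, and $\ell(t)\to\infty$ if $\gamma>2$. The intermediate value theorem gives the required $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
We use the following theorem of Crandall and Rabinowitz \cite{CR}. Let $\mathcal F(w,\lambda)$ be a smooth map between Banach spaces near $(0,1)$, with $\mathcal F(0,\lambda)=0$. Suppose that $\mathcal F_w(0,1)$ is Fredholm of index zero, that its kernel is spanned by $e\ne0$, and that $\mathcal F_{w\lambda}(0,1)e$ is not in its range. Then $\mathcal F$ has a curve of zeros $(\eps e+o(\eps),\lambda(\eps))$ with $\lambda(\eps)\to1$ as $\eps\to0$.

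We work with functions on $[0,L]\times\R$ which are even about $y=\pm1$. Let $w=(\varphi,\Psi)\in(C^{2,\alpha})^2$ satisfy $\varphi=\Psi_x=0$ at $x=0$ and $\Psi=0$ at $x=L$. Put
\[
\nabla_\lambda=(\partial_x,\lambda\partial_y),\qquad\bu=(\bar u,0)+\nabla_\lambda\varphi,\qquad\Phi=\bar\Phi+\Psi,\qquad S=S_0,
\]
and determine $\rho$ from $K=0$. Define the smooth map
\[
\mathcal F(w,\lambda)=\Big(\nabla_\lambda\cdot(\rho\bu),\ \nabla_\lambda\cdot\nabla_\lambda\Psi-\rho+\br,\ (|\bu|^2-\bar u^2)|_{x=L}\Big)\in C^\alpha\times C^\alpha\times C^{1,\alpha}.
\]
Then $\mathcal F(0,\lambda)=0$, and $\mathcal F_w(0,\lambda)(\varphi,\Psi)$ equals
\[
\Big(\big(\beta(\varphi_x-\nu\Psi)\big)_x+\lambda^2\br\varphi_{yy},\ \ \Psi_{xx}+\lambda^2\Psi_{yy}+q\Psi+\nu\beta(\varphi_x-\nu\Psi),\ \ 2\bar u\varphi_x|_{x=L}\Big).
\]
This operator is a compact perturbation of two invertible scalar problems, so it is Fredholm of index zero.

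For $\lambda=1$, the cosine coefficients of an element of the kernel solve \eqref{eig}. By \eqref{simple}, the kernel is spanned by $e=(h,g)\cn$, where $(h,g)$ solves \eqref{eig} with $k=k_n$. Integration by parts shows that if $(f_1,f_2,0)$ is in the range, then $\int_\Omega(f_1h+f_2g)\cn=0$. The element
\[
\mathcal F_{w\lambda}(0,1)e=-2k_n^2(\br h\cn,\,g\cn,\,0)
\]
violates this condition. Hence there is a curve of zeros of $\mathcal F$, and for small $\eps\ne0$ they depend on $y$.

In the variables $(x,y/\lambda)$, each of these zeros is an irrotational subsonic solution of \eqref{EP} in $(0,L)\times(-1/\lambda,1/\lambda)$. It has the boundary data of the background flow. In particular $p=\bar p(L)$ at the exit, since $|\bu|$, $\Phi$, $S$ and $K$ take their background values there. Applying \eqref{scale} to this solution and to the background flow, we obtain the two required solutions in $\Omega_{\lambda L}$.
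\end{proof}

\end{document}
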